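\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\DNC}{\mathrm{DNC}}
\newcommand{\dnc}{\mathbf{dnc}}
\newcommand{\mlr}{\mathbf{mlr}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\risk}{risk}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}

\title{Diagonally non-computable functions and couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bienvenu and Patey showed that almost every oracle computes a diagonally non-computable (DNC) function, bounded by a computable function~$h$, from which no Martin-L\"of random real can be computed. Their bound~$h$ grows like a tower of exponentials. We prove the same statement for every computable~$h$ with $\sum_n 1/h(n)<\infty$. For nondecreasing~$h$ this is the whole possible range, since when the series diverges almost no oracle computes an $h$-bounded DNC function at all. A single witness serves all bounds~$h$ at once, and every Demuth random real computes one. We then compare the classes of $h$-bounded DNC functions with each other modulo negligible sets. We determine their order exactly for bounds of regular growth, and up to a factor $\log^2 n$ in general. The proofs are fireworks arguments in which the forcing conditions are finite probability distributions.
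\end{abstract}

\section{Background}

\subsection{Negligibility and the growth rate of DNC functions}

A class is \emph{negligible} if the oracles that compute one of its members form a null set~\cite{LV}. For Turing-invariant classes, $\mathcal A\sqsubseteq\mathcal B$ means that $\mathcal A\smallsetminus\mathcal B$ is negligible. The resulting structure is the Levin--V'yugin algebra, surveyed in~\cite{HP}.

Let $J^X(n)=\varphi^X_n(n)$. Given a bound $h$, always assumed to satisfy $h\ge2$, the class $\DNC^X_h$ consists of the functions $f$ such that $f(n)<h(n)$ and $f(n)\neq J^X(n)$ for all~$n$. We omit $X$ when it is empty. An \emph{order} is a computable, nondecreasing, unbounded function. Fine questions of growth rate depend on the numbering. Following Simpson~\cite{Si}, we take $J$ to be \emph{linearly universal}: for each partial computable $\psi$ there are $a\ge1$ and $b$ with $J(an+b)\simeq\psi(n)$ for all~$n$. Theorems~\ref{thm:main} and~\ref{thm:rel} do not need this convention.

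If $h$ is computable and $\sum_n1/h(n)<\infty$, then guessing values at random produces a member of $\DNC_h$, as in Ku\v cera's argument~\cite{Ku}. If $h$ is an order and the series diverges, then $\DNC_h$ is negligible, by a theorem of J.~Miller (see~\cite{BPo16}).

Greenberg and Miller~\cite{GM} proved that for every order $h$, some member of $\DNC_h$ computes no Martin-L\"of random real. Khan and Miller~\cite{KM} and Liu~\cite{Liu} have related results on Kurtz randomness and effective dimension. These forcing constructions do not say whether such functions can be generated at random. Bienvenu and Patey~\cite{BP} proved that they can if $h$ is large enough: every 2-random real then computes a member of $\DNC_h$ that computes no Martin-L\"of random real. The bound in their proof satisfies $h(n+1)\ge2^{h(n)}$. Bienvenu and Porter~\cite{BPo19} later lowered the hypothesis on the oracle to Demuth randomness. We show that no growth is needed beyond convergence of the series.

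\begin{theorem}[Main theorem]\label{thm:main}
Let $h$ be computable with $\sum_n1/h(n)<\infty$. Every Demuth random real, and in particular every 2-random real, computes a member of $\DNC_h$ that computes no Martin-L\"of random real.
\end{theorem}

We assume neither that $h$ is monotone nor that the sum is a computable real. In fact one witness works for all $h$, and the partial relativization of~\cite{BP} is preserved. Below, $X$-random means Martin-L\"of random relative to~$X$, and $K$ is prefix-free complexity.

\begin{theorem}[Main theorem, simultaneous and relativized]\label{thm:rel}
Every Demuth random real $Z$ computes a sequence $Y$ of binary words, with $|Y(k)|=k$, such that:
\begin{enumerate}
\item $Y$ computes no Martin-L\"of random real;
\item whenever $Z$ is $X$-random, $K^X(Y(k))-k\to\infty$, and $Y$ computes a member of $\DNC^X_h$ for every computable $h$ with $\sum_n1/h(n)<\infty$.
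\end{enumerate}
\end{theorem}

By Miller's theorem, the conclusion of Theorem~\ref{thm:main} holds for an order $h$ \emph{if and only if} $\sum_n1/h(n)<\infty$. Demuth randomness cannot be replaced by weak 2-randomness, or by any notion that it implies~\cite{BP}. As for the conclusion, Kurtz random reals cannot be avoided: every non-computable real below a 2-random computes a 1-generic~\cite{BDL}, and 1-generics are Kurtz random. Schnorr random reals can be.

\begin{proposition}
If $Z$ is 2-random, the sequence $Y$ of Theorem~\ref{thm:rel} can be chosen to compute no Schnorr random real.
\end{proposition}

\begin{proof}
We use the facts recalled in Section~\ref{sec:notation}. Write $Z=Z_0\oplus Z_1$. If $Z_0$ is high, then $Z_1$, being $Z_0'$-random, is 3-random and so not high. Apply Theorem~\ref{thm:rel} to a half that is not high. Every Schnorr random real of non-high degree is Martin-L\"of random~\cite{NST}.
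\end{proof}

In Section~\ref{sec:further} we sharpen in a similar way the separation of two bounded DNC classes obtained in~\cite{BP}. For instance, every 2-random real computes a DNC function bounded by $n\log^2n\log\log n$ that computes none bounded by $n\log^2n$.

\subsection{Notation and terminology}\label{sec:notation}

Logarithms are in base~$2$, $\lambda$ is Lebesgue measure, and $t^+=\max(t,0)$ for a number~$t$. We work in $\Omega=\prod_k\{0,1\}^k$ and identify a word of length $k$ with an integer below~$2^k$. A \emph{string} of length $n$ is an element of $\Omega_n=\prod_{k<n}\{0,1\}^k$. Note that $|\Omega_n|\le2^{n^2}$. A Turing functional $\Gamma$ is presented as a total computable monotone map $\sigma\mapsto\Gamma^\sigma$ from strings to finite sequences, with $\Gamma^Y=\bigcup_n\Gamma^{Y\uh n}$.

A \emph{Demuth test} is a sequence of effectively open sets $\mathcal V_e$ with $\lambda(\mathcal V_e)=O(2^{-e})$, whose indices have a computable approximation with a computably bounded number of changes. A real is \emph{Demuth random} if it lies in only finitely many members of each Demuth test. Every 2-random real is Demuth random, and every Demuth random real is Martin-L\"of random.

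We also use the following standard facts~\cite{DH,Ka}.
\begin{itemize}
\item A real $R$ is Martin-L\"of random if and only if $K(R\uh n)\ge n-O(1)$.
\item An $X$-random real lies in only finitely many members of an $X$-Solovay test, that is, of a uniformly $X$-effectively open sequence with summable measures.
\item An $X'$-random real lies in no null $\Pi^0_2(X)$ class.
\item Both halves of an $X$-random real are $X$-random. If $Z_0\oplus Z_1$ is 2-random, then $Z_1$ is random relative to $Z_0\oplus\emptyset'\equiv_TZ_0'$.
\item No 3-random real is high.
\end{itemize}

\subsection{Couplings}

A \emph{coupling} of distributions $\alpha$ on $A$ and $\beta$ on $B$ is a distribution on $A\times B$ with marginals $\alpha$ and~$\beta$. We shall build measures that nearly satisfy some constraints, and then discard the excess.

\begin{lemma}[Trimming]\label{lem:trim}
Let $\nu$ be a measure on a finite set, and consider finitely many constraints $\nu(A_i)\le b_i$ with $b_i\ge0$. Some measure $\nu'\le\nu$ satisfies all of them, and the mass lost is at most $\sum_i(\nu(A_i)-b_i)^+$. If the data are rational, so is~$\nu'$.
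\end{lemma}

\begin{proof}
Treat the constraints in turn, each time scaling the measure down on $A_i$ if necessary.
\end{proof}

The next lemma is the combinatorial heart of the main theorem. Each pair $(a,b)$ produces a few outputs. If no output is likely when one of $a,b$ is fixed, then a suitable coupling sends the outputs into a set of small density.

\begin{lemma}[Coupling]\label{lem:coupling}
Let $s\ge1$ be an integer and $\delta\in(0,1)$ a rational. Put $u=\delta^2/2$ and $\theta(s,\delta)=\delta^2u^s/(16s)$. Let $\alpha,\beta$ be rational distributions on finite sets $A,B$. To each $(a,b)\in A\times B$ assign a subset $O(a,b)$, of size at most $s$, of a finite set~$R$. Suppose that for all $\rho\in R$, $a_0\in A$ and $b_0\in B$,
\[
\beta\{b:\rho\in O(a_0,b)\}\le\theta(s,\delta),\qquad \alpha\{a:\rho\in O(a,b_0)\}\le\theta(s,\delta).
\]
Let $w:A\times B\to[0,1]$ have mean $\bar w$ under $\alpha\otimes\beta$. Then there are a set $U\subseteq R$ with $|U|\le\delta|R|$ and a rational coupling $\pi$ of $\alpha$ and $\beta$ such that
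\[
\sum_{(a,b):\,O(a,b)\subseteq U}\pi(a,b)\,w(a,b)\ge\bar w-\delta .
\]
\end{lemma}

\begin{proof}
Put each element of $R$ into $U$ independently with probability~$u$. Let $\phi(a,b)=u^{-|O(a,b)|}$ if $O(a,b)\subseteq U$, and $\phi(a,b)=0$ otherwise. Each $\phi(a,b)$ has mean~$1$. Two of these variables are independent if their sets $O$ are disjoint, and their covariance is always at most~$u^{-s}$. For fixed $a$ and $b$, the set of $b'$ such that $O(a,b')$ meets $O(a,b)$ has $\beta$-measure at most $s\,\theta(s,\delta)$. Hence, for each $a$,
\[
\Var\Big(\sum_b\beta(b)\phi(a,b)\Big)\le u^{-s}s\,\theta(s,\delta)=(\delta/4)^2 .
\]
The same holds with the two sides exchanged.

Trim the measure $\alpha(a)\beta(b)\phi(a,b)$ to a measure $\pi_0$ whose marginals satisfy $\alpha_0\le\alpha$ and $\beta_0\le\beta$. By Lemma~\ref{lem:trim} and the variance bounds, the expected loss of mass is at most $\delta/2$. So $V=\sum\pi_0(a,b)w(a,b)$ lies in $[0,1]$ and has mean at least $\bar w-\delta/2$. By Markov's inequality, $|U|>\delta|R|$ with probability at most $\delta/2$. Some outcome therefore has $|U|\le\delta|R|$ and $V\ge\bar w-\delta$.

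The measure $\pi_0$ lives on pairs with $O(a,b)\subseteq U$. If its total mass $t$ is less than $1$, complete it to a coupling by adding $(\alpha-\alpha_0)\otimes(\beta-\beta_0)/(1-t)$.
\end{proof}

\subsection{Fireworks arguments}\label{sec:fireworks}

The method of this subsection goes back to Kautz~\cite{Ka}. Its form as a probabilistic algorithm is due to Rumyantsev and Shen~\cite{RS}, the version for partial orders to Bienvenu and Patey~\cite{BP}, and the analysis by Demuth tests to Bienvenu and Porter~\cite{BPo19}. We give the details because we need to refer to them.

Let $\mathbb P$ be a computable partial order in which each condition $p$ carries a rational distribution, also written $p$, on some $\Omega_{|p|}$. If $q\le p$, we assume that $|q|\ge|p|$ and that $p$ is the marginal of $q$ on $\Omega_{|p|}$. We are given a condition $p_0$ of length $0$ and a computable map $p\mapsto p^\ast$ with $p^\ast\le p$ and $|p^\ast|>|p|$. We are also given uniformly c.e.\ sets $W_i\subseteq\mathbb P$, each closed under extension.

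A condition \emph{decides} $W_i$ if it belongs to $W_i$ or has no extension in~$W_i$. Let $\ext_i(p)$ be the first $q\le p$ found in $W_i$, if there is one.

The algorithm has a parameter $m$ and an oracle $Z=Z_0\oplus Z_1$.

\medskip\noindent\textbf{Initialization.} Let $L_i=2^{\langle m,i\rangle}$. From disjoint blocks of $Z_0$, read uniformly distributed caps $n_i\in\{1,\dots,L_i\}$.

\medskip\noindent\textbf{Stage $s=\langle i,t\rangle$.} Requirement $i$ \emph{needs attention} if it has made no attempt yet, or if its latest attempt was passive, with base $p$, and $\ext_i(p)$ converges within $s$ steps to a condition of length at most~$s$. If $i$ does not need attention, set $p_{s+1}=p_s^\ast$. Otherwise $i$ makes a new attempt, with base~$p_s$.
\begin{itemize}
\item The first $n_i-1$ attempts are \emph{passive}: set $p_{s+1}=p_s^\ast$.
\item Attempt number $n_i$ is \emph{active}: wait for $\ext_i(p_s)$ and set $p_{s+1}=\ext_i(p_s)^\ast$. If the wait never ends, the run is \emph{stuck on $i$}.
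\end{itemize}

\noindent\textbf{Output.} Read $Z_1$ as a point of $[0,1]$. As the run proceeds, give each string of length at most $|p_s|$ a rational open interval whose length is its probability under $p_s$, so that the intervals of its children subdivide its own. Output the strings whose intervals contain~$Z_1$.

\medskip
The run $(p_s)$ depends only on $Z_0$, and $|p_s|\ge s$. For fixed $Z_0$, the first $|p_s|$ coordinates of the output have distribution~$p_s$. If the run is infinite and $Z_1$ is irrational, the output is a sequence $Y\in\Omega$ computable from~$Z$.

Call a sequence $(\mathcal F_e)$ of classes \emph{tame} if membership of $Z$ in $\mathcal F_e$ is the limit of a $0$--$1$ guess that is computable from $Z$ and $e$, uniformly for all oracles, and changes at most $b(e)$ times, where $b\ge1$ is computable.

\begin{lemma}\label{lem:tame}
If $(\mathcal F_e)$ is tame and $\lambda(\mathcal F_e)=O(2^{-e})$, then each Demuth random real lies in only finitely many~$\mathcal F_e$.
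\end{lemma}

\begin{proof}
We may assume that the guess starts at~$0$. Fix $e$, and let $\mathcal E_j$ be the effectively open set of oracles on which the guess changes at least $j$ times. Then $\mathcal F_e=\bigcup_{j\text{ odd}}(\mathcal E_j\smallsetminus\mathcal E_{j+1})$. For $j\le b(e)+1$ keep a clopen set $\mathcal C_j\subseteq\mathcal E_j$, initially empty. Replace it by the current approximation of $\mathcal E_j$ whenever this gains more than $2^{-e}/b(e)$ in measure. This happens at most $2^eb(e)$ times for each~$j$. The final version of $\bigcup_{j\text{ odd}}(\mathcal E_j\smallsetminus\mathcal C_{j+1})$ covers $\mathcal F_e$ and has measure at most $\lambda(\mathcal F_e)+2^{-e}$. These sets form a Demuth test.
\end{proof}

\begin{lemma}\label{lem:fire}
In an infinite run, every $W_i$ is decided by some~$p_s$. If $Z$ is Demuth random, the run is infinite for some~$m$.
\end{lemma}

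\begin{proof}
In an infinite run, the last attempt of $i$ is either active and completed, or passive with a base that has no extension in~$W_i$. Either way $W_i$ is decided.

Fix all caps but $n_i$, and consider the run with $n_i=\infty$. The run with $n_i=j$ agrees with it up to the $j$-th attempt of~$i$. If that run is stuck on $i$, then the $j$-th attempt is the last attempt of $i$ in the run with $n_i=\infty$. So at most one value of $n_i$ leads to being stuck on $i$, and this event has probability at most $2^{-\langle m,i\rangle}$. These events, indexed by $\langle m,i\rangle$, form a tame sequence: guess $1$ while the algorithm waits for~$i$. By Lemma~\ref{lem:tame}, only finitely many of them contain~$Z$.
\end{proof}

\section{Main result}

\subsection{Overview of the proof}

We keep every single coordinate of $Y$ uniformly distributed. This alone gives part~(2) of Theorem~\ref{thm:rel}, and it leaves us free to choose how the coordinates depend on each other.

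Suppose that a distribution $p$ on the first coordinates has been fixed. Suppose also that the construction could continue with two independent blocks, of distributions $\alpha$ and $\beta$, and that a functional $\Gamma$ has a good chance of producing a long output after the first block and a much longer one after the second. We replace $\alpha\otimes\beta$ by a coupling given by Lemma~\ref{lem:coupling}. Then $\Gamma$ has nearly the same chance of producing an output in a small set $U$, and the members of $U$ are compressible.

The compression has to outweigh the complexity of the earlier construction. In~\cite{BP} this is paid for by thinning a bushy tree, which is why $h$ must grow so fast there. A coupling changes no marginal, however small $U$ is, so the bound $h$ plays no role in our construction.

\subsection{The algorithm and its correctness}

A condition is a rational distribution $p$ on some $\Omega_n$ under which each coordinate is uniform. We set $q\le p$ if $q=p\otimes\alpha$ for a distribution $\alpha$ on the new coordinates. The condition $p^\ast$ adds one independent uniform coordinate.

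Let $e$ code a pair $(\Gamma,d)$, where $\Gamma$ is a functional with binary output and $d$ is a natural number, and put $\eps=2^{-e}$. A string $\sigma$ is \emph{$e$-caught} if $\Gamma^\sigma$ has a prefix $\rho$ with $K(\rho)\le|\rho|-d$. This property is c.e.\ and passes to extensions. Let $c_e(p)$ be the $p$-probability of being $e$-caught. We run the algorithm of Section~\ref{sec:fireworks} with the sets
\[
W_{e,j}=\{p:c_e(p)>j2^{-e}\}\qquad(j<2^e).
\]
Call $p$ \emph{$e$-maximal} if no $q\le p$ has $c_e(q)>c_e(p)+\eps$. A condition that decides all the $W_{e,j}$ is $e$-maximal, as one sees by considering the least $j$ with $c_e(p)\le j\eps$.

\begin{claim}\label{cl:key}
There are a constant $d_0$ and computable functions $\ell_1=\ell_1(e,p)$ and $\ell_2=\ell_2(e,p,p')\ge\ell_1$ with the following property. If $d\ge d_0$, $p$ is $e$-maximal and $p''\le p'\le p$, then
\begin{equation}\label{eq:key}
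p''\big\{\tau:\ \tau\uh|p|\text{ is not $e$-caught},\ \ |\Gamma^{\tau\uh|p'|}|\ge\ell_1,\ \ |\Gamma^\tau|\ge\ell_2\big\}\le2\eps .
\end{equation}
\end{claim}

\begin{proof}
Code each triple $(e,p,S)$, where $S\subseteq\Omega_{|p|}$, by an integer $x\ge d$. Given $x$, search for a condition $q\le p$, a length $\ell$ and a set $U\subseteq\{0,1\}^\ell$ such that
\begin{equation}\label{eq:search}
|U|\le2^{\ell-2x}\quad\text{and}\quad q\{\tau:\tau\uh|p|\in S\text{ and }\Gamma^\tau\text{ has a prefix in }U\}>\eps .
\end{equation}
If the search succeeds, each $\rho$ in the first set $U$ found satisfies $K(\rho)\le K(x)+\ell-2x+O(1)$, with an absolute constant. Choose $d_0$ so that this is at most $\ell-x$ whenever $x\ge d_0$.

From now on let $S$ be the set of strings of length $|p|$ that are not $e$-caught. If $d\ge d_0$ and the search succeeds, it finds $q\le p$ with $c_e(q)>c_e(p)+\eps$. So it suffices to define $\ell_1$ and $\ell_2$ in such a way that the failure of~\eqref{eq:key} yields a solution of~\eqref{eq:search}.

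Let $s=|\Omega_{|p|}|$. From $e$ and $p$ compute a positive rational $\delta\le\eps$ such that $3\delta\le2^{-2x}$ for each of the finitely many codes $x$ of triples beginning with $e,p$. Put $\theta=\theta(s,\delta)$. Write $p'=p\otimes\alpha$ and $p''=p'\otimes\beta$, and let $A$ and $B$ be the sets of all values of the two blocks. Take the least $\ell_1$, and then the least $\ell_2\ge\ell_1$, such that
\[
s/\theta\le\delta2^{\ell_1},\qquad |A|\,s/\theta\le\delta2^{\ell_2}.
\]
Neither number depends on $S$ or on $p''$.

Below, $\sigma$ ranges over $\Omega_{|p|}$. Call a word $\rho\in R=\{0,1\}^{\ell_2}$ \emph{heavy} if
\[
\alpha\{a:\exists\sigma\ \Gamma^{\sigma a}\succeq\rho\uh\ell_1\}>\theta,\quad\text{or}\quad
\beta\{b:\exists\sigma\ \Gamma^{\sigma ab}\succeq\rho\}>\theta\ \text{ for some }a .
\]
The first alternative holds for at most $s/\theta$ values of $\rho\uh\ell_1$, and the second for at most $|A|s/\theta$ words~$\rho$. So at most $2\delta|R|$ words are heavy.

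Call $\sigma ab$ \emph{productive} if it belongs to the set in~\eqref{eq:key}. Define
\begin{align*}
O(a,b)&=\{\Gamma^{\sigma ab}\uh\ell_2:\sigma ab\text{ is productive}\}\smallsetminus\{\text{heavy words}\},\\
w(a,b)&=p\{\sigma:\sigma ab\text{ is productive}\}.
\end{align*}
If $\rho\in O(a,b)$, then $\rho$ is not heavy, and some $\sigma$ satisfies both $\Gamma^{\sigma a}\succeq\rho\uh\ell_1$ and $\Gamma^{\sigma ab}\succeq\rho$. The hypotheses of Lemma~\ref{lem:coupling} therefore hold. Let $\pi$ be the coupling it gives, and let $U$ be the set it gives together with all the heavy words. Then $|U|\le3\delta|R|\le2^{\ell_2-2x}$.

Since $\pi$ is a coupling of $\alpha$ and $\beta$, every coordinate of $q=p\otimes\pi$ is uniform. Thus $q$ is a condition extending~$p$. The probability in~\eqref{eq:search} is at least $\bar w-\delta$, and $\bar w$ is the left side of~\eqref{eq:key}. If $\bar w>2\eps$, we have solved~\eqref{eq:search}.
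\end{proof}

Let $p$ be a condition of a run, finite or infinite. For $q\le p$, put $v(q)=q\{\tau:|\Gamma^\tau|\ge\ell_1(e,p)\}$. Start with $p'=p$, go through the later conditions $p_s$ of the run, and replace $p'$ by $p_s$ whenever $v(p_s)>v(p')+\eps$. There are at most $2^e$ replacements. Call the final $p'$ the \emph{companion} of~$p$.

\begin{claim}\label{cl:small}
Fix $Z_0$ and suppose that $d\ge d_0$. Let $p$ be an $e$-maximal condition of the run, with companion~$p'$. The probability over $Z_1$ that the output has a prefix $\tau$, of length at least $|p|$, such that $\tau\uh|p|$ is not $e$-caught and $|\Gamma^\tau|\ge\ell_2(e,p,p')$, is at most $3\eps$.
\end{claim}

\begin{proof}
Let $p''\le p'$ be a condition of the run, and let $\tau$ be such a string of length $|p''|$. Either $\tau$ belongs to the set in~\eqref{eq:key}, or $|\Gamma^{\tau\uh|p'|}|<\ell_1\le|\Gamma^\tau|$. The first case has probability at most $2\eps$, and the second has probability $v(p'')-v(p')\le\eps$. The events in question increase along the run, so their union has probability at most $3\eps$.
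\end{proof}

\subsection{Demuth randomness is enough}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Let $Z$ be Demuth random. By Lemma~\ref{lem:fire}, fix $m$ for which its run is infinite, and let $Y$ be the output.

For part (1) we define a tame sequence $(\mathcal F_e)$. If $d<d_0$, let $\mathcal F_e$ be empty. Otherwise, simulate the algorithm on an arbitrary oracle, with a clock that keeps running even if the algorithm is stuck. Say that $e$ \emph{looks settled} at time $t$ if each requirement $W_{e,j}$ has made an attempt, and its latest attempt is
\begin{itemize}
\item active and completed, or
\item passive, with a base for which no extension in $W_{e,j}$ has been found by time~$t$.
\end{itemize}
In that case let $p$ be the condition produced by the most recent of these attempts, and let $p'$ be the current candidate for its companion. Guess that the oracle is in $\mathcal F_e$ exactly when $e$ looks settled, the current output $\tau$ satisfies $|\tau|\ge|p|$ and $|\Gamma^\tau|\ge\ell_2(e,p,p')$, and $\tau\uh|p|$ has not yet been seen to be $e$-caught.

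Requirement $i$ makes at most $L_i$ attempts, and each is completed or refuted at most once. So $p$ and the status of $e$ change a computably bounded number of times. For each $p$, the candidate $p'$ changes at most $2^e$ times. While all of these stay fixed, the guess changes at most twice. Hence $(\mathcal F_e)$ is tame.

If $e$ looks settled from some time on, then the final $p$ decides every $W_{e,j}$, even if the run is stuck. By Claim~\ref{cl:small} and Fubini's theorem, $\lambda(\mathcal F_e)\le3\cdot2^{-e}$. By Lemma~\ref{lem:tame}, $Z$ lies in only finitely many~$\mathcal F_e$.

The run on $Z$ is infinite, so every $e$ looks settled from some time on. Suppose that $\Gamma^Y$ is a Martin-L\"of random real. For every large $d$, and $e$ coding $(\Gamma,d)$, no prefix of $Y$ is $e$-caught, while $\Gamma^Y$ is infinite. Thus $Z\in\mathcal F_e$ for infinitely many $e$, a contradiction.

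For part (2), note that for each word $y$ of length $k$, the oracles whose output has $y$ as its $k$-th coordinate form an effectively open set of measure at most~$2^{-k}$. Fix $c$. The events $K^X(Y(k))\le k+c$ are uniformly $X$-effectively open, and their measures sum to at most $2^c\sum_y2^{-K^X(y)}\le2^c$. If $Z$ is $X$-random, only finitely many of them occur.

Similarly, let $f(n)=Y(\lfloor\log h(n)\rfloor)$, so that $f(n)<h(n)$. The event $f(n)=J^X(n)$ has measure at most $2/h(n)$. These events form an $X$-Solovay test, so a finite modification of $f$ belongs to $\DNC_h^X$.
\end{proof}

Theorem~\ref{thm:main} follows by taking $X=\emptyset$.

\section{Further results}\label{sec:further}

Ambos-Spies, Kjos-Hanssen, Lempp and Slaman~\cite{AKLS} showed that if $h$ grows much faster than $g$, then some member of $\DNC_h$ computes no member of $\DNC_g$; see also~\cite{KM,Si,Ja}. Bienvenu and Patey found such a function below every 2-random real, again for $h$ far larger than~$g$. We now examine how small the gap can be. The relevant quantity is the tail
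\[
t_h(N)=\sum_{n\ge N}\frac1{h(n)} .
\]
Throughout this section, $h$ is an order with $\sum_n1/h(n)<\infty$.

\begin{theorem}\label{thm:hier}
Every real $Z$ that is 2-random and $X$-random computes some $f\in\DNC^X_h$ with the following property. If $g$ is an order and $f$ computes a member of $\DNC_g$, then for some positive integer $C$,
\begin{equation}\label{eq:tail}
t_g(CN)\le C\,t_h(N)\quad\text{for all }N\ge1 .
\end{equation}
\end{theorem}

Let $\dnc_h$ be the class of reals that compute a member of $\DNC_h$. Changing the linearly universal function rescales the argument of $h$ linearly. So, in the spirit of~\cite{Si}, we compare the classes $\dnc^*_h=\bigcup_{c\ge1}\dnc_{n\mapsto h(cn)}$. If~\eqref{eq:tail} holds for $n\mapsto g(cn)$, then it holds for $g$ with the constant~$cC$. Hence Theorem~\ref{thm:hier} shows that $\dnc^*_h\sqsubseteq\dnc^*_g$ implies~\eqref{eq:tail}. Under mild regularity assumptions this gives an exact criterion.

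\begin{corollary}\label{cor:exact}
Let $g$ be an order, and assume one of the following:
\begin{itemize}
\item[(i)] $t_h(N)=O(N/h(N))$;
\item[(ii)] for each $D$, either $g(Dn)\ge h(n)$ for almost all $n$, or $g(Dn)\le h(n)$ for almost all~$n$.
\end{itemize}
Then $\dnc^*_h\sqsubseteq\dnc^*_g$ if and only if there is $D$ such that $h(n)\le g(Dn)$ for almost all~$n$.
\end{corollary}

\begin{proof}
If $D$ exists, then $\dnc^*_h\subseteq\dnc^*_g$. Conversely, assume~\eqref{eq:tail}. In case (i), choose an integer $c$ with $t_h(N)\le cN/h(N)$ for $N\ge1$, and let $D=C+Cc$. Then
\[
CcN/g(DN)\le t_g(CN)\le CcN/h(N),
\]
so $h(N)\le g(DN)$. In case (ii), if there is no $D$, then $g(4Cn)\le h(n)$ for almost all~$n$. For large $N$ this gives $t_g(CN)\ge2C\sum_{n\ge N}1/g(2C(n+1))\ge2C\,t_h(N)$, a contradiction.
\end{proof}

Case (i) puts no restriction on~$g$. It covers $h(n)\sim n^\alpha$ for $\alpha>1$, and every $h$ with $\liminf h(2n)/h(n)>2$. Case (ii) covers all pairs of integer parts of logarithmico-exponential functions. Without any regularity, the tail condition is sufficient up to a logarithmic factor.

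\begin{theorem}\label{thm:pool}
Let $g$ be an order. If for some positive integer $C$ we have $\sum_{n\ge CN}(\log n)^2/g(n)\le C\,t_h(N)$ for all $N\ge1$, then $\dnc^*_h\sqsubseteq\dnc^*_g$.
\end{theorem}

Both proofs use a linear form of the recursion theorem.

\begin{lemma}\label{lem:rec}
Let $\psi_z$ be a partial computable function given uniformly in an increasing arithmetic progression $z=(z_j)$. For some $z$ we have $J(z_j)\simeq\psi_z(j)$ for all~$j$.
\end{lemma}

\begin{proof}
For $x=\langle a,b\rangle$ with $a\ge1$, let $z^x_j=a2^x(2j+1)+b$ and define $\psi(2^x(2j+1))\simeq\psi_{z^x}(j)$. Choose $a,b$ with $J(an+b)\simeq\psi(n)$, and take $z=z^{\langle a,b\rangle}$.
\end{proof}

\subsection{Separating two bounds}

We prove Theorem~\ref{thm:hier}. The marginals will no longer be exactly uniform. Instead, each condition carries a budget for the additional risk of agreeing with~$J^X$.

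Let $N_k=|\{n:\lfloor\log h(n)\rfloor=k\}|$. For an interval $I$, put $\kappa I=\sum_{k\in I}N_k2^{-k}$, so that $\kappa[0,\infty)<\infty$. An \emph{obstacle} on a finite interval $I$ is an event of the form ``$Y(k)\in B_k$ for some $k\in I$'', where $|B_k|\le N_k$. Let $\risk_I(\nu)$ be the largest $\nu$-measure of an obstacle on~$I$. It is monotone and subadditive in both $I$ and $\nu$, and
\[
\risk_I(\nu)\le\sum_{k\in I}N_k\max_y\nu\{Y(k)=y\}.
\]

A condition is now a rational distribution $p$ on some $\Omega_{|p|}$, together with a rational $\eta_p>0$. We set $q<p$ if $|q|>|p|$, $p$ is a marginal of $q$, and
\begin{equation}\label{eq:order}
\risk_I(q)+\eta_q<\kappa I+\eta_p,\qquad\text{where } I=[|p|,|q|).
\end{equation}
This relation is decidable and transitive. Let $\eta_{p_0}=1$. Fix a computable increasing function $r$ with
\[
r(k)>k\quad\text{and}\quad|\{n:h(n)\le2^{r(k)}\}|\ge2^{(k+1)^2}.
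\]
The condition $p^\ast$ extends $p$ by independent uniform coordinates up to length $r(|p|)$, and $\eta_{p^\ast}=\min(\eta_p/2,\,2^{-r(|p|)})$.

For a functional $\Gamma$ with integer output, call $\sigma$ \emph{$\Gamma$-caught} if $\Gamma^\sigma(n)=J(n)$ for some $n<|\Gamma^\sigma|$. Let $c_\Gamma(p)$ be the $p$-probability of this property. Run the algorithm of Section~\ref{sec:fireworks} with the sets $\{p:c_\Gamma(p)>u\}$, for all $\Gamma$ and all rational~$u$.

Let $Z=Z_0\oplus Z_1$ be as in the theorem, and fix $m$ for which its run is infinite. Let $Y$ be the output, let $\mu$ be the measure on $\Omega$ determined by the run, and put $f(n)=Y(\lfloor\log h(n)\rfloor)$.

\begin{claim}\label{cl:dnc}
A finite modification of $f$ belongs to $\DNC^X_h$.
\end{claim}

\begin{proof}
Let $B_k=\{J^X(n):\lfloor\log h(n)\rfloor=k\}$. Let $\mathcal V_s$ be the set of oracles whose run produces $p_{s+1}$ and whose output lies in the corresponding obstacle on $[|p_s|,|p_{s+1}|)$. Summing~\eqref{eq:order} along each run gives $\sum_s\lambda(\mathcal V_s)\le\kappa[0,\infty)+1$. So $(\mathcal V_s)$ is an $X$-Solovay test.
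\end{proof}

Now fix an order $g$ for which~\eqref{eq:tail} fails for every~$C$. For $H>0$ put
\[
\Lambda_g(H)=\sum_n\min\big(1,H/g(n)\big),
\]
which may be infinite, and define $\Lambda_h$ likewise. Note that $\Lambda_h(H)/H\to0$.

To each $k_1\ge r(0)$ associate the least $k_0$ with $r(k_0)>k_1$. Then $r(k_0-1)\le k_1$, so
\begin{equation}\label{eq:k0}
k_0\le k_1\quad\text{and}\quad1\le|\Omega_{k_0}|\le\Lambda_h(2^{k_1}).
\end{equation}
Also $k_0\to\infty$ as $k_1\to\infty$. Say that requirement $i$ \emph{disturbs} $k_1$ if it completes an active attempt, with base $p$, such that $[|p|,|\ext_i(p)|)$ meets $[k_0,k_1]$. Call $k_1$ \emph{quiet} if no requirement disturbs it.

\begin{claim}\label{cl:quiet}
In the run on $Z_0$, there is a sequence of quiet numbers $k_1\to\infty$ along which $\Lambda_g(2^{k_1})/\Lambda_h(2^{k_1})\to\infty$.
\end{claim}

\begin{proof}
We first show that $\limsup_k\Lambda_g(2^k)/\Lambda_h(2^k)=\infty$. Suppose not. Both functions are nondecreasing and at most double when $H$ doubles, so $\Lambda_g(H)\le c\Lambda_h(H)$ for some integer $c$ and all large real~$H$. For large $N$, take $H=N/t_h(N)$. Then $\Lambda_h(H)\le N+Ht_h(N)=2N$, so $\Lambda_g(H)\le2cN$. Since $g$ is nondecreasing, this forces $g(n)>H$ for $n\ge2cN$. Hence $Ht_g(2cN)\le2cN$, that is, $t_g(2cN)\le2c\,t_h(N)$. Enlarging the constant to cover small $N$ gives~\eqref{eq:tail}, a contradiction.

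Next, $i$ disturbs a given $k_1$ with probability at most $2/L_i$. To see this, fix the other caps and consider the bases $p$ of the attempts of $i$ in the run with $n_i=\infty$. The intervals $[|p|,|\ext_i(p)|)$ are pairwise disjoint, because a new attempt at stage $s$ requires $|\ext_i(p)|\le s\le|p_s|$. So at most one of them contains~$k_0$. At most one begins in $[k_0,k_1]$, because $|p_s|\ge k_0$ implies $|p_{s+1}|\ge r(k_0)>k_1$. Thus at most two values of $n_i$ make $i$ disturb~$k_1$.

In any one run, $i$ disturbs only finitely many numbers. So for fixed $i$, the probability that $i$ disturbs $k_1$ tends to $0$ as $k_1\to\infty$. Since $\sum_i2/L_i<\infty$, the probability that $k_1$ is not quiet also tends to~$0$.

The event that $k_1$ is not quiet is effectively open, uniformly in~$k_1$. The oracle $\emptyset'$ computes its measure, as well as $\Lambda_h(2^{k_1})$. So for each $t$, it can find $k_1\ge t$ for which the ratio exceeds $t$ and the event has measure less than~$2^{-t}$. These events form a $\emptyset'$-Solovay test, and $Z_0$ lies in only finitely many of them.
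\end{proof}

Let $k_1$ be quiet, and write $H=2^{k_1}$ and $\Lambda=\Lambda_h(H)$. Every coordinate in $[k_0,k_1]$ was added by the operation $p\mapsto p^\ast$, and so is uniform under~$\mu$. The application of this operation that added $k_1$ left a budget below $1/H$. Therefore, for all $k_2>k_1$,
\begin{equation}\label{eq:high}
\risk_{[k_1,k_2)}(\mu)\le\kappa[k_1,\infty)+1/H\le3\Lambda/H .
\end{equation}

\begin{claim}\label{cl:null}
For every $\Gamma$, the class $\mathcal D=\{A\in\Omega:\Gamma^A\in\DNC_g\}$ is $\mu$-null.
\end{claim}

\begin{proof}
Suppose that $\mu(\mathcal D)>2\eps$ for a rational $\eps>0$. By Lemma~\ref{lem:fire}, the run contains a condition $p=p_s$ with no extension $q$ such that $c_\Gamma(q)>c_\Gamma(p)+\eps$. Let $S$ be the finite set of strings of length $|p|$ that are not $\Gamma$-caught.

Given a progression $z$, search for $q<p$ and a finite sequence of integers $v$ such that
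\begin{equation}\label{eq:search2}
q\{\tau:\tau\uh|p|\in S\text{ and }\Gamma^\tau(z_j)=v(j)\text{ for some }j<|v|\}>\eps .
\end{equation}
For the first pair found, let $\psi_z(j)=v(j)$. Fix $z$ as in Lemma~\ref{lem:rec}. If the search succeeds for this $z$, it finds $q$ with $c_\Gamma(q)>c_\Gamma(p)+\eps$. So we reach a contradiction by showing that~\eqref{eq:search2} has a solution.

\medskip\noindent\emph{Parameters.} The inequality~\eqref{eq:order} for $p_{s+1}<p$ is strict. Hence there is a rational $\delta>0$ such that
\begin{equation}\label{eq:slack}
\risk_{[|p|,k)}(\mu)\le\kappa[|p|,\infty)+\eta_p-6\delta\quad\text{for all }k\ge|p| .
\end{equation}
Put $g_j=g(z_j)$, and choose an integer $c$ with $z_j\le c(j+1)$ for all~$j$. Since $g$ is nondecreasing, $\sum_j\min(1,H/g_j)\ge\Lambda_g(H)/c-1$. By Claim~\ref{cl:quiet}, we can choose a quiet $k_1$ with $k_0\ge|p|$, and a finite sum
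\[
M=\sum_{j<l}\min(1,H/g_j),
\]
so that $\Lambda/M$, $\Lambda/H$ and $\kappa[k_0,\infty)$ are as small as we wish. We require $\Lambda/M\le\delta$, $4\kappa[k_0,\infty)<\delta$, and
\begin{equation}\label{eq:loss}
\Big(3+\frac2\delta\Big)\sqrt{\frac\Lambda M}+\frac{\Lambda}{\delta H}+\frac{\Lambda}{\delta M}<\eps .
\end{equation}
Let $T$ be the set of $\tau\in\Omega_{k_2}$ such that $\tau\uh|p|\in S$ and $\Gamma^\tau(z_j)$ is defined and less than $g_j$ for all $j<l$. Here $k_2>k_1$ is chosen so large that $\mu(T)>2\eps$. From now on we view $\mu$ as a distribution on $\Omega_{k_2}$.

\medskip\noindent\emph{A random measure.} For each $j<l$, the value $\Gamma^\tau(z_j)$ partitions $T$ into at most $g_j$ cells. Draw $\tau_j$ from $\mu$, independently for each~$j$. If $\tau_j\in T$, let $v(j)=\Gamma^{\tau_j}(z_j)$, and let $\nu_j$ be $\mu$ conditioned on the cell of~$\tau_j$. Otherwise let $v(j)=0$ and $\nu_j=0$. Put
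\[
\nu=\sum_{j<l}\gamma_j\nu_j,\qquad\gamma_j=\frac{\min(1,H/g_j)}M .
\]
Then $\nu$ lives on the set in~\eqref{eq:search2}, and $\E\nu$ is the restriction of $\mu$ to~$T$. For any event $Q$, the variable $\xi=\nu(Q)$ is a sum of independent terms $\xi_j\in[0,1/M]$. Thus $\E\xi\le\mu(Q)$ and $\Var\xi\le\mu(Q)/M$.

We shall trim $\nu$ to satisfy three families of constraints:
\begin{itemize}
\item[(a)] each $\sigma\in\Omega_{k_0}$ has mass at most $\mu(\sigma)$;
\item[(b)] for $k_0\le k<k_1$, each event $\{\tau(k)=y\}$ has mass at most $2\cdot2^{-k}+\delta/\Lambda$;
\item[(c)] each $\tau\in\Omega_{k_2}$ has mass at most $(\delta H/\Lambda)\,\mu(\tau)$.
\end{itemize}
We estimate the expected total excess in each family. We use the inequality $(x-t)^+\le x^2/t$, valid for $t>0$.

For (a), the Cauchy--Schwarz inequality and~\eqref{eq:k0} give the bound $\sum_\sigma\sqrt{\mu(\sigma)/M}\le\sqrt{\Lambda/M}$.

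For (b), fix $k$ and $y$, and let $\xi=\nu\{\tau(k)=y\}$. The event has $\mu$-measure $2^{-k}$, so
\[
\E(\xi-2\cdot2^{-k})^+\le2^k\Var\xi\le1/M .
\]
There is a second bound. Let $t=\delta/\Lambda\ge1/M$. If $\xi\ge t$, then $\sum_{i\ne j}\xi_i\xi_j\ge\xi(\xi-1/M)\ge t(\xi-t)$. By independence,
\[
\E(\xi-t)^+\le(\E\xi)^2/t\le4^{-k}\Lambda/\delta .
\]
After summing over $y$, coordinate $k$ contributes at most $\min(2^k/M,\,2^{-k}\Lambda/\delta)$. Use the first term when $2^k\le\sqrt{\Lambda M}$, and the second otherwise. The two geometric series total at most $(2+2/\delta)\sqrt{\Lambda/M}$.

For (c), sum over the $\tau$ with $\mu(\tau)>0$; the others have no $\nu$-mass. If $\tau_j$ falls in a cell $Q$, which happens with probability $\mu(Q)$, then $\sum_\tau\nu_j(\tau)^2/\mu(\tau)=1/\mu(Q)$. This sum therefore has mean at most~$g_j$. By independence, and since $\gamma_jg_j\le H/M$,
\[
\E\sum_\tau\frac{\nu(\tau)^2}{\mu(\tau)}\le1+\sum_j\gamma_j^2g_j\le1+\frac HM .
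\]
So the expected excess in (c) is at most $\frac{\Lambda}{\delta H}(1+H/M)$.

By~\eqref{eq:loss}, the three estimates add up to less than $\eps$, whereas $\nu$ has expected mass greater than~$2\eps$. By Lemma~\ref{lem:trim}, some outcome gives a measure $\nu'\le\nu$ of mass greater than $\eps$ that satisfies (a), (b) and~(c). Decreasing it slightly, we may take $\nu'$ to be rational.

\medskip\noindent\emph{The extension.} For each $\sigma\in\Omega_{k_0}$, spread the mass $\mu(\sigma)-\nu'(\sigma)$ uniformly over the extensions of $\sigma$ of length~$k_2$. Call the result $\nu''$, and let $q=\nu'+\nu''$ and $\eta_q=\delta$. Then $q$ satisfies~\eqref{eq:search2} and agrees with $\mu$ on $\Omega_{k_0}$.

It remains to check that $q<p$. The risk of $\nu''$ on $[k_0,k_2)$ is at most $\kappa[k_0,\infty)$. By (b), and since $\sum_{k<k_1}N_k\le\Lambda$, the risk of $\nu'$ on $[k_0,k_1)$ is at most $2\kappa[k_0,\infty)+\delta$. By (c) and~\eqref{eq:high}, its risk on $[k_1,k_2)$ is at most~$3\delta$. Together with~\eqref{eq:slack}, this gives
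\[
\risk_{[|p|,k_2)}(q)+\eta_q\le\kappa[|p|,k_2)+\eta_p-\delta+4\kappa[k_0,\infty)<\kappa[|p|,k_2)+\eta_p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
By Claim~\ref{cl:null}, for each $\Gamma$, the reals $R$ for which the output on $Z_0\oplus R$ belongs to $\mathcal D$ form a null $\Pi^0_2(Z_0)$ class. The real $Z_1$ is $Z_0'$-random, so it avoids this class. Thus $Y$ computes no member of $\DNC_g$. As $Y$ does not depend on $g$, the function given by Claim~\ref{cl:dnc} is as required.
\end{proof}

\subsection{A reduction modulo negligible sets}

\begin{proof}[Proof of Theorem~\ref{thm:pool}]
Fix a Turing functional $\Phi$ on $2^\omega$ and an integer $c_0\ge1$. Let $\mathcal A$ be the set of $Z$ such that $\Phi^Z$ is a DNC function bounded by $n\mapsto h(c_0n)$. It suffices to show that $\Phi^Z$ computes a DNC function bounded by some $n\mapsto g(c'n)$, for almost every $Z\in\mathcal A$.

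We build a partial computable function $\psi$ uniformly in a progression~$z$. By Lemma~\ref{lem:rec}, we may assume that $J(z_n)\simeq\psi(n)$. Compute $c$ with $c_0z_n\le cn$ for $n\ge1$. Put $h'(n)=h(cn)$ and $g'(j)=g(10cCj)$. Comparing sums block by block, we get for all $N\ge2$
\begin{equation}\label{eq:supply}
\sum_{j\ge N}\frac{3(\log j)^2}{g'(j)}\le\frac3{10cC}\sum_{n\ge3cCN}\frac{(\log n)^2}{g(n)}<\frac{t_h(3cN)}{3c}\le\sum_{n\ge N}\frac1{h'(2n+1)} .
\end{equation}

Call $j\ge2$ \emph{easy} if $h'(2j)\le g'(j)$, and \emph{hard} otherwise. For easy $j$, let $\psi(2j)\simeq J(j)$. If $Z\in\mathcal A$, then $\Phi^Z(z_{2j})$ is less than $g'(j)$ and differs from~$J(j)$.

Give each number $n$ the weight $1/h'(n)$. To each hard $j$ in turn, assign $\lfloor\log j\rfloor$ disjoint finite sets, called \emph{pools}, each of weight between $2\lfloor\log j\rfloor/g'(j)$ and $3\lfloor\log j\rfloor/g'(j)$. Fill them with the least unused odd numbers above~$2j$. Each such number weighs less than $1/g'(j)$, so we never overshoot.

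Nor do we run out of numbers. When we come to $j$, the unused odd numbers above $2j$ weigh more than the left side of~\eqref{eq:supply} for $N=j$. If none of the odd numbers above $2j$ has been used, this is~\eqref{eq:supply}. Otherwise it is inherited from step $j-1$.

Let $G_i=[2^{2^i},2^{2^{i+1}})$. Each hard $j\in G_i$ has at least $2^i$ pools. Enumerate the open set of oracles $Z$ such that $\Phi^Z(z_n)$ is defined and less than $h'(n)$ for all $n$ in the pools of members of~$G_i$. This set contains~$\mathcal A$. As it is enumerated, cut off disjoint clopen \emph{batches} of measure $2^{-i}$, for as long as possible. There are at most $2^i$ batches, and what remains has measure at most~$2^{-i}$.

When the $b$-th batch appears, choose a set $V_n\subseteq[0,h'(n))$ of size $g'(j)$ for each hard $j\in G_i$ and each $n$ in the $b$-th pool of~$j$. An oracle $Z$ in the batch \emph{misses} this pool if $\Phi^Z(z_n)\notin V_n$ for all its members~$n$. For independent uniform choices of the $V_n$, this has probability
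\[
\prod_n\big(1-g'(j)/h'(n)\big)\le\exp(-2\lfloor\log j\rfloor).
\]
By exhaustive search we can therefore choose the $V_n$ so that the proportion of the batch that misses one of its pools is at most $\sum_{j\in G_i}\exp(-2\lfloor\log j\rfloor)$. If $J(j)$ converges to a value less than $g'(j)$, let $\psi(n)$ be the element of $V_n$ of rank $J(j)$, counting from~$0$.

Both $\sum_i2^{-i}$ and $\sum_j\exp(-2\lfloor\log j\rfloor)$ converge. By the Borel--Cantelli lemma, almost every $Z\in\mathcal A$ lies, for all large $i$, in a batch of which it misses no pool. For such $Z$ and every large hard $j$, a search using only $\Phi^Z$ finds some $n$ in a pool of $j$ such that $V_n$ is defined and contains $\Phi^Z(z_n)$. The rank of $\Phi^Z(z_n)$ in $V_n$ is less than $g'(j)$. It differs from $J(j)$, because $\Phi^Z(z_n)\ne\psi(n)$. Thus $\Phi^Z$ computes a member of $\DNC_{g'}$.
\end{proof}

\begin{remark}
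Some regularity is needed in Corollary~\ref{cor:exact}. Let $n_{i+1}=2^{n_i}$ with $n_0$ large, and let $h=n_{i+1}^2$ on $[n_i,n_{i+1})$. Let $g=n_{i+1}^{3/2}$ on $[n_i/2,\,n_{i+1}^{1/4})$ and $g=n_{i+1}^3$ on $[n_{i+1}^{1/4},\,n_{i+1}/2)$. For $n_i/2\le N<n_{i+1}/2$ we have $t_h(N)\ge1/(2n_{i+1})$, while $\sum_{n\ge N}(\log n)^2/g(n)=O(n_{i+1}^{-6/5})$. So $\dnc^*_h\sqsubseteq\dnc^*_g$ by Theorem~\ref{thm:pool}. Yet for every $D$ and all large $i$, we have $g(Dn_i)=h(n_i)^{3/4}$.
\end{remark}

\section{Conclusion}

Let $\mlr$ be the class of reals that compute a Martin-L\"of random real, and let $h$ range over the computable bounds with $\sum_n1/h(n)<\infty$. The results above give strict inequalities in the Levin--V'yugin algebra such as
\[
\mlr\ \sqsubset\ \bigcap_h\dnc_h\ \sqsubset\ \dnc^*_{n\log^2n}\ \sqsubset\ \dnc^*_{n\log^2n\log\log n}\ \sqsubset\ \dnc^*_{n^2}\ \sqsubset\ \dnc^*_{n^2\log n}\ \sqsubset\ \dnc^*_{2^n}.
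\]
Each is witnessed below every 2-random real, and the first below every Demuth random real.

The range of orders for which the theorem of Bienvenu and Patey holds is now known exactly. Two questions remain open. For irregular pairs of bounds, we have not closed the logarithmic gap between Theorems~\ref{thm:hier} and~\ref{thm:pool}. We also have no characterization of the individual Martin-L\"of random oracles that satisfy the conclusion of Theorem~\ref{thm:main}, and we do not know whether this class depends on~$h$.

\end{document}
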